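\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hM}{\widehat{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Pure-injective modules for clannish algebras]
{Pure-injective modules for clannish algebras and linear relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every pure-injective module for a string algebra, or more generally for a
semilinear clannish algebra, is the pure-injective envelope of a direct sum of completed string
and band modules, plus a summand which vanishes whenever the module has width.
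We classify the $\Sigma$-pure-injective modules and, in the domestic case, all
pure-injective modules. On the way we show that every linear relation is split.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{semilinear clannish algebra} \cite{BC2} is built from a division ring $K$, a finite quiver
$Q$ and an automorphism $\sigma_a$ of $K$ for each arrow $a$. Certain loops $s$ are called
\emph{special} and carry a polynomial $q_s=X^2-\beta_sX+\gamma_s\in K[X;\sigma_s]$; the other
arrows are \emph{ordinary}. One forms the path algebra with $a\lambda=\sigma_a(\lambda)a$, and
obtains $\Lambda$ by factoring out the $q_s(s)$ and a set $\rho$ of paths of length at least 2, where
\begin{itemize}
\item[(a)] at each vertex at most two arrows start and at most two end,
\item[(b)] for each ordinary arrow $a$, at most one path $ca$ and at most one path $ac$ of length 2
lie outside $\rho$, and
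\item[(c)] no path in $\rho$ begins or ends with a special loop, or contains the square of one.
\end{itemize}
As in \cite{BC2} we assume that each $q_s$ is normal, that $\gamma_s\neq0$, and that
$A_s=K[X;\sigma_s]/(q_s)$ is semisimple. The last two conditions can be arranged by changing
generators unless the centre of $K$ has only two elements \cite[\S2.3]{BC2}. We allow $\Lambda$ to be
infinite dimensional. The class contains all string algebras with finite quiver, the clannish
algebras of \cite{CB1}, and the skew-gentle algebras over any field with more than two elements.

Bennett-Tennenhaus and Crawley-Boevey \cite{BC1} proved that an indecomposable
$\Sigma$-pure-injective module for a string algebra is a string or band module. For other
pure-injective modules, the closest results concern finite-dimensional string algebras. Prest and
Puninski \cite{PP1} classified the one-directed indecomposables. Harland \cite{Har} attached an
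indecomposable pure-injective to each non-periodic word and gave a criterion for it to be a direct
summand, see \cite[\S3]{PP2}. Puninski and Prest \cite{PP2} proved that Ringel's list \cite{R} of
indecomposables is complete in the domestic case. (Sardar \cite{S} has proposed a geometric
description of the Ziegler spectrum of a string algebra, which we do not use.) For clannish
algebras the finite-dimensional modules are classified in \cite{CB1,BC2}. Here we treat arbitrary
pure-injective modules for semilinear clannish algebras.

In \S\ref{s:clannish} we define the finite and infinite \emph{admissible words} $C$ for $\Lambda$;
the definition has shifts and inversion built in. Each word has a ring $R_C$. If $C$ is not
periodic, $R_C$ is $K$ or some $A_s$. If $C$ is periodic, it is a ring $K[T,T^{-1};\tau]$ or a free
product over $K$ of two rings of type $A_s$. An $R_C$-module $V$ gives a $\Lambda$-module $M(C,V)$.
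For $V$ indecomposable this is a \emph{band module} if $C$ is periodic and a \emph{string module}
otherwise. Following Ringel \cite{R}, we let $M^+(C,V)$ be its completion along the expanding tails
of $C$, if there are any. We write $H(N)$ for the pure-injective envelope of $N$, and we call a
pure-injective module \emph{diffuse} if it has no non-zero direct summand $H(M^+(C,V))$ with $V$
pure-injective. Ziegler's notion of \emph{width} is recalled in \S\ref{s:pure}. A module has width,
for instance, if it has no densely ordered chain of pp-definable subgroups.

\begin{thm}
\label{t:main}
Let $\Lambda$ be a semilinear clannish algebra.
\begin{itemize}
\item[(i)] Every pure-injective $\Lambda$-module has a decomposition
\[
M\cong H\Bigl(\bigoplus_C M^+(C,V_C)\Bigr)\oplus M'
\]
with $C$ running through the admissible words, $V_C$ a pure-injective $R_C$-module and $M'$
diffuse. The $V_C$ are determined by $M$ up to isomorphism, and every such family occurs.
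\item[(ii)] For $V$ pure-injective, $H(M^+(C,V))$ is indecomposable if and only if $V$ is.
\item[(iii)] If $M$ has width, then $M'=0$.
\end{itemize}
\end{thm}

The summand $M'$ cannot be omitted, because of Puninski's superdecomposable modules \cite{Pu}, and we
do not classify the diffuse modules. For string algebras over a countable field, width is the
weakest condition on the first-order theory of $M$ which forces $M'=0$; see the end of the paper.

In two cases no envelopes are needed. The first contains the main theorem of \cite{BC1}. It also
extends Harland's criterion \cite{Har} for a single string module over a finite-dimensional
string algebra to be $\Sigma$-pure-injective.

\begin{thm}
\label{t:sigma}
A $\Lambda$-module is $\Sigma$-pure-injective if and only if it is isomorphic to
$\bigoplus_C M(C,V_C)$, where each $V_C$ is a $\Sigma$-pure-injective $R_C$-module and the set of all
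half-words of the words $C$ with $V_C\ne0$ has no infinite strictly descending sequence.
In particular, every indecomposable $\Sigma$-pure-injective module is a string or band module.
\end{thm}

The second extends the theorem of Puninski and Prest.

\begin{cor}
\label{c:domestic}
Suppose that there are only finitely many periodic admissible words. Then every diffuse module is
zero, and the indecomposable pure-injective $\Lambda$-modules are, without repetition, the modules
$M^+(C,V)$ with $V$ an indecomposable pure-injective $R_C$-module.
\end{cor}

We use functorial filtrations, as in \cite{GP,BR,CB1,CB2}. Special loops are handled by a filtration
which reads a word outwards in both directions at once, and which does not depend on how the
special letters are oriented. We also need to split linear relations. Let $E\subseteq W\oplus W$ be
a linear relation on a vector space $W$. Let $E^\sharp$ be the set of terms $w_0$ of sequences
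$(w_n)_{n\in\Z}$ with all $(w_n,w_{n+1})\in E$, and let $E^\flat$ be spanned by those for which the
sequence can be chosen to vanish for $n\gg0$ or for $n\ll0$. The relation is \emph{split} if
$E^\sharp=E^\flat\oplus U$ with $E|_U=E\cap(U\oplus U)$ the graph of an automorphism of $U$. This
holds when $E^\sharp/E^\flat$ is finite dimensional \cite[Lemma 4.6]{CB2}, and when the Kronecker
module $E\rightrightarrows W$ is $\Sigma$-pure-injective \cite[Corollary 1.3]{BC1}. In fact no
hypothesis is needed.

\begin{thm}
\label{t:relations}
Every linear relation is split, and $U$ can be chosen so that $E|_U\rightrightarrows U$ is a pure
Kronecker submodule of $E\rightrightarrows W$.
\end{thm}

For the basic theory of purity and pp-definable subgroups we refer to \cite{P}.

\section{Linear relations}
\label{s:relations}

We treat relations together with their analogues for special loops. A \emph{diagram} is a connected
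quiver $C$, equipped with automorphisms and special loops as in the introduction, in which each
vertex has degree at most two, a special loop counting once. Thus $C$ is a cycle, or a finite or
infinite line with special loops at none, one or two of its ends. It is \emph{periodic} if it is a
cycle or has two special loops. A representation $Z$ consists of left $K$-spaces $Z_i$ and
semilinear maps $Z_a$, with $q_s(Z_s)=0$ for special loops $s$. It is \emph{automorphic} if all
$Z_a$ are bijective.

Fix a vertex $o$, carrying a special loop if there is one. Let $\cR$ be the semilinear path
category of $C$, modulo the quadratic relations, with all arrows inverted. Evaluation at $o$
identifies automorphic representations with modules for $R=R_C=\cR(o,o)$. This ring is $K$ or $A_s$ if
$C$ is not periodic, $K[T,T^{-1};\tau]$ for a cycle, and a free product of two semisimple quadratic
extensions of $K$ if there are two special loops. Such a free product is hereditary on both sides,
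and the alternating monomials in its two generators form a left and right $K$-basis
\cite{Be}, \cite[\S2.3]{BC2}.

The inclusion of the automorphic representations in all representations has right and left adjoints
\[
\lim Z=\Hom(\cR(o,-),Z),\qquad \colim Z=\cR(-,o)\otimes Z,
\]
so there are morphisms $\lim Z\to Z\to\colim Z$. Let $F(Z)$ be the image of their composite. This is
analogous to Kinser's rank functor \cite{Ki}; a Hom functor is also used for splitting in \cite{BC2}.

To compute the adjoints, walk from $o$ in both directions as far as possible, going once round any
special loop that is met and then turning back. This \emph{unfolded walk} visits vertices $i_n$,
indexed by an interval in $\Z$, with $i_0=o$. Write $Z_n=Z_{i_n}$. Each step gives a map between
$Z_{n-1}$ and $Z_n$, in one direction or the other; for a special loop we take it from $Z_n$ to
$Z_{n-1}$. Let $E_n\subseteq Z_{n-1}\times Z_n$ be its graph. A sequence $(z_n)$ is \emph{compatible} if
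$(z_{n-1},z_n)\in E_n$ wherever this makes sense.

\begin{lem}
\label{l:unfold}
The module $\lim Z$ consists of the compatible sequences along the whole walk, and $\colim Z$ is the
quotient of $\bigoplus Z_n$ by the differences $z-z'$ with $(z,z')\in E_n$. The map between them
sends $(z_n)$ to the class of $z_0$.
\end{lem}

\begin{proof}
Let $g_n\in\cR(o,i_n)$ be the isomorphism given by the walk. The $g_n$ with $i_n=i$ form a left
$K$-basis of $\cR(o,i)$, and their inverses form a right $K$-basis of $\cR(i,o)$. For two special
loops this follows from the basis of alternating monomials, because $s^{-1}\in K^\times s+K$. Arrows
other than special loops carry these bases to one another. At a special loop $s$ the basis falls
into pairs $\{g_n,\,g_{n-1}=sg_n\}$, so $\cR(o,i)$ is free over $A_s$ on the first members of the
pairs. Dually $\cR(i,o)$ is free on the inverses of the second members. The descriptions follow.
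\end{proof}

Hence, for $i=i_n$, the image $Z_i^\sharp$ of $\lim Z$ in $Z_i$ consists of the elements which extend
to a compatible sequence along the whole walk. An element of $Z_i$ vanishes in $\colim Z$ if and only
if it is a sum $z'+z''$, where $z'$ can be continued compatibly to the left, and $z''$ to the right,
until they reach $0$.

\begin{pro}
\label{p:split}
For any representation $Z$, the map $\lim Z\to F(Z)$ is a split epimorphism and $F(Z)\to\colim Z$ is
a pure monomorphism of $R$-modules.
\end{pro}

\begin{proof}
If $C$ is not periodic then $R$ is semisimple. So let the walk have period $p$, put $T=g_p$, and
consider the principal ideal domain $S=K[T,T^{-1};\tau]\subseteq R$. Let $X$ be the two-term complex
\[
\delta:\prod_n E_n\to\prod_n Z_n,
\]
where $\delta(e)_n$ is the second component of $e_n$ minus the first component of $e_{n+1}$. It is a
complex of $S$-modules, with $(Tz)_n=z_{n+p}$ and with $\lambda\in K$ acting on $Z_n$ as
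$g_n\lambda g_n^{-1}$. Let $X_\pm$ be the subcomplex of sequences vanishing for $\pm n\gg0$, and let
$X_0=X_+\cap X_-$. By Lemma~\ref{l:unfold}, the exact sequence $0\to X_0\to X_+\oplus X_-\to X\to0$
gives an exact sequence of $S$-modules
\[
H^0(X_+\oplus X_-)\to\lim Z\to\colim Z\to H^1(X_+\oplus X_-),
\]
whose middle map is, up to sign, the natural one. The action on $X_\pm$ extends to the division ring
of skew Laurent series in $T^{\pm1}$, so non-zero elements of $S$ act bijectively on the outer terms.
Thus the kernel of the middle map is divisible, hence injective, over $S$, and its cokernel is
torsion-free, hence flat, over $S$. It suffices to have these two properties over $R$.

For a cycle $R=S$. Otherwise let $s$ be a special loop at $o$, traversed between places $0$ and $-1$.
The bases above show that $R=S\oplus sS=S\oplus Ss$, so $R/S$ is an invertible $S$-bimodule. Let $J$
be an $R$-module which is injective over $S$. The $R$-linear map
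\[
R\otimes_SJ\to\Hom_S(R,(R/S)\otimes_SJ),\qquad r\otimes m\mapsto(r'\mapsto\overline{r'r}\otimes m)
\]
is bijective, since the image of $1\otimes m+s\otimes m'$ takes the values $\bar s\otimes m'$ at $1$
and $\bar s\otimes m+\overline{s^2}\otimes m'$ at $s$. Thus $R\otimes_SJ$ is injective over $R$. So is
its quotient $J$, as $R$ is hereditary. This deals with the kernel. The same argument for right
modules, applied to the character module of the cokernel, shows that the cokernel is flat over $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:relations}]
Regard $E\rightrightarrows W$ as a representation $Z$ of a cycle, with $Z_o=W$. By
Lemma~\ref{l:unfold} and the modular law, $F(Z)_o=E^\sharp/E^\flat$. A section of $\lim Z\to F(Z)$
gives a morphism $F(Z)\to Z$. It is a pure monomorphism, because its composite with $Z\to\colim Z$ is
one. Its image $U$ in $W$ is a complement to $E^\flat$ in $E^\sharp$, and $E|_U$ contains the graph of
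an automorphism of $U$. It equals this graph, since $(0,u)\in E$ with $u\in E^\sharp$ implies
$u\in E^\flat$.
\end{proof}

\section{Clannish algebras}
\label{s:clannish}

We drop the subscripts from $\sigma_s,\beta_s,\gamma_s$. Normality means that $\sigma$ fixes $\beta$ and
$\gamma$, and that $\beta\lambda=\sigma(\lambda)\beta$ and $\gamma\lambda=\sigma^2(\lambda)\gamma$
\cite[\S2.2]{BC2}. Thus $s-\beta=-\gamma s^{-1}$ is $\sigma$-semilinear.

\subsection*{Words}
The \emph{letters} are the ordinary arrows $a$, their formal inverses $a^{-1}$, and a letter
$s^*=(s^*)^{-1}$ for each special loop. As in \cite[\S2.4]{BC2}, give each letter a sign $\pm1$, so that
two distinct letters have the same head and sign only if they are $y$ and $x^{-1}$ with $xy\in\rho$.
A \emph{side} is a pair $(v,\epsilon)$ consisting of a vertex and a sign, and its \emph{opposite} is
$(v,-\epsilon)$. Each letter belongs to the side given by its head and sign. To each side with no
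letter $s^*$ we assign one more symbol, the \emph{stop} $\circ$. The symbols on a side are therefore
either a single $s^*$, or
\[
y<\circ<x^{-1},
\]
where $y$ or $x^{-1}$ may be missing. In formulas a missing arrow acts as zero.

Let $\widetilde\Lambda$ be the algebra defined by these relations $xy$ and the $q_s(s)$ alone. From now
on a \emph{module} is a $\widetilde\Lambda$-module. For a $\Lambda$-module, purity, pure-injective
envelopes and pp-definable subgroups are the same over both rings.

A \emph{half-word} on a side $h$ is a sequence $l_1l_2\dots$, consisting either of infinitely many
letters or of finitely many letters followed by a stop, such that $l_1$ belongs to $h$ and $l_{k+1}$
belongs to the side opposite that of $l_k^{-1}$. The half-words on a side are ordered
lexicographically. A \emph{point} at $v$ is a pair $i=(B,D)$ of half-words on $(v,-1)$ and $(v,1)$,
called its \emph{halves}. We order the points at $v$ by comparing the first symbols of $D$, then the
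first symbols of $B$, then the second symbols of $D$, and so on.

Write $i\sim_nj$ if the first $n$ symbols of both halves agree. Write $i<_nj$ if $i<j$ and
$i\not\sim_nj$, and $i\le_nj$ if $i<j$ or $i\sim_nj$. We use the same notation for half-words. For
each $n$ the $\sim_n$-classes are finitely many intervals, and together these classes generate a
compact topology.

If the halves of $i$ are $lD'$ and $B'$, in either order, with $l$ a letter, then $D'$ and $l^{-1}B'$
are the halves of a point $i^l$. For an ordinary arrow $a$, draw an arrow $i^a\to i$ labelled $a$.
Join $i$ and $i^{s^*}$ by a \emph{special edge} labelled $s$ if they are distinct, and attach a special
loop $s$ to $i$ if they are equal. A \emph{word} is a connected component $C$ of the resulting graph.
Once and for all we direct the special edges of each word, all in the same way along its line or
cycle. (That they point the same way is not used until \S\ref{s:pure}.) Then $C$ is a diagram, and the
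unfolded walk spells out the two halves of each point that it visits. The word is \emph{admissible}
if this walk, with $s^*$ read as $s$, spells no element of $\rho$ in either direction. For a string
algebra these are the usual words up to shift and inversion.

A \emph{tail} of $C$ is an infinite sequence $j_0,j_1,\dots$ of distinct consecutive points; we
identify tails which eventually coincide. Let $D^{(n)}$ and $B^{(n)}$ be the outward and inward halves
of $j_n$. The tail is \emph{eventually periodic} if $D^{(n+p)}=D^{(n)}$ for some $p>0$ and all large $n$.
For the $n$ satisfying this equation, the half-words $B^{(n)}$ and $B^{(n+p)}$ are distinct, and
increasing $n$ prefixes the same letter to both. So either $B^{(n+p)}<B^{(n)}$ for all these $n$, and
the tail is \emph{expanding}, or $B^{(n+p)}>B^{(n)}$ for all of them, and it is \emph{contracting}.
The sequence $j_n,j_{n+p},j_{n+2p},\dots$ is then strictly decreasing, respectively increasing, and
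converges to a point of a periodic word.

\subsection*{Modules given by words}
Let $V$ be an $R_C$-module, viewed as an automorphic representation of $C$. Put
\[
M(C,V)=\bigoplus_{i\in C}V_i\ \subseteq\ \hM(C,V)=\prod_{i\in C}V_i .
\]
The idempotent $e_v$ projects onto the points at $v$. An ordinary arrow $a$ acts on $V_i$ by $V_a$ if
an arrow labelled $a$ starts at $i$, and by zero otherwise. At a special loop of $C$, $s$ acts by
$V_s$. For a special edge $i\to j$, it acts on $V_i\oplus V_j\cong A_s\otimes_KV_i$ by
\[
s(u,w)=(-\gamma V_s^{-1}w,\ V_su+\beta w).
\]
To \emph{complete} $M(C,V)$ along a tail means to allow infinitely many non-zero coordinates on that
tail. Completing along the expanding tails gives $M^+(C,V)$. For periodic $C$ we also use the module
$M^*(C,V)$, defined like $M(C,V)$ but with $s(u,w)=(\beta u-\gamma V_s^{-1}w,\ V_su)$.

A module $M$ gives a representation $Z(M)$ of $C$, with $e_vM$ at each point at $v$ and with arrows
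acting by their labels. Wherever a half of a point is just $\circ$, we prolong $C$ by two auxiliary
vertices, carrying
\begin{equation}
\label{e:aux}
e_vM\longleftarrow x^{-1}0\longrightarrow x^{-1}0/yM,
\end{equation}
where $x^{-1}0$ is the kernel of $x$ on $e_vM$. This does not affect the automorphic
representations. Define $\overline Z(M)$ in the same way, but with $s-\beta$ on the special edges.

\begin{lem}
\label{l:hom}
There are natural isomorphisms
\begin{align*}
\Hom(M(C,V),M)&\cong\Hom(V,Z(M))\cong\Hom_{R_C}(V,\lim Z(M)),\\
\Hom(M,\hM(C,V))&\cong\Hom(\overline Z(M),V)\cong\Hom_{R_C}(\colim\overline Z(M),V),\\
\Hom(M,M^*(C,V))&\cong\Hom(Z(M),V)\cong\Hom_{R_C}(\colim Z(M),V).
\end{align*}
\end{lem}

\begin{proof}
Linear maps $f_i:V_i\to e_vM$ form a morphism $V\to Z(M)$ when they commute with the arrows of $C$
and $xf_i=0$ at each stop. These conditions are necessary for a module homomorphism. They suffice
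for $s$, because $V_i\oplus V_j$ is induced from $V_i$. They suffice for an ordinary arrow $x$ not
starting at $i$, because then either $i$ has a stop on the side of $x^{-1}$, or $V_i=yV_j$ with $xy=0$.

Dually, maps $\eta_i:e_vM\to V_i$ respect the ordinary arrows exactly when they commute with the
ordinary arrows of $C$ and kill $yM$ at each stop. For a special edge $i\to j$, the $j$-coordinate of
$\eta(sm)=s\eta(m)$ in $\hM(C,V)$ reads $\eta_j((s-\beta)m)=V_s\eta_i(m)$, and the $i$-coordinate follows
from this on replacing $m$ by $sm$. For $M^*(C,V)$ the same holds with $s$ in place of $s-\beta$.
\end{proof}

\subsection*{Filtrations given by words}
To \emph{orient} a half-word is to replace each occurrence of a letter $s^*$ by $s$ or $s^{-1}$. The
\emph{standard} orientation always uses $s$. Arrows and their inverses act on subspaces by image and
preimage. For an oriented half-word $D=l_1l_2\dots$ and a module $M$, define an interval of subspaces
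$J_n(D)=[D_n^-,D_n^+]$ of $e_vM$ by
\[
J_0(D)=[0,e_vM],\qquad J_{n+1}(\circ)=[yM,x^{-1}0],\qquad J_{n+1}(lD')=lJ_n(D').
\]
Since special loops are invertible and $xy=0$, the intervals $J_1$ given by the symbols on a side
\emph{subdivide} $[0,e_vM]$: taken in order, they are the steps of a finite chain from bottom to top.
Hence, if the first $n$ oriented letters of $D$ are fixed, the intervals $J_{n+1}$ given by the
possible next symbols subdivide $J_n(D)$. In particular the $J_n(D)$ are nested, and
\begin{equation}
\label{e:order}
D<_nD'\ \Longrightarrow\ D_n^+\subseteq(D')_n^-,
\end{equation}
provided that $D$ and $D'$ are oriented alike on their common initial part.

The \emph{trace} of a subspace $Y$ on an interval $I=[\psi,\phi]$ is $\psi+(\phi\cap Y)$. By the modular
law it determines the trace of $Y$ on any subinterval of $I$. Let $I*J$ be the interval between the
traces on $I$ of the ends of $J$. For an oriented point $i=(B,D)$, define $I_n(i)=[\psi_n(i),\phi_n(i)]$ by
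\[
I_0(i)=[0,e_vM],\qquad I_{n+1}(i)=\bigl(I_n(i)*J_{n+1}(D)\bigr)*J_{n+1}(B).
\]
All of these subspaces are pp-definable, by formulas independent of $M$.

\begin{lem}
\label{l:filt}
Let $i=(B,D)$ be an oriented point.
\begin{itemize}
\item[(i)] $\phi_n(i)=\psi_n(i)+(B_n^+\cap D_n^+)$ and $\psi_n(i)=\phi_n(i)\cap(B_n^-+D_n^-)$. Hence
\[
\phi_n(i)/\psi_n(i)\cong(B_n^+\cap D_n^+)\big/\bigl((B_n^-\cap D_n^+)+(B_n^+\cap D_n^-)\bigr).
\]
\item[(ii)] If $lD'$ is a half of $i$, then $I_n(i)*J_{n+1}(lD')=I_n(i)*lI_n(i^l)$, where $i^l$ has the
induced orientation.
\item[(iii)] $I_n(i)$ is independent of the orientation and depends only on the $\sim_n$-class of $i$.
Taken in the order of the classes, these intervals subdivide $[0,e_vM]$.
\end{itemize}
\end{lem}

\begin{proof}
(i), (ii) Place $i$ at $0$, and read $n+1$ symbols of one half to the left and of the other to the
right. This gives a representation of a finite quiver of type $\mathbb{A}$. Here a stop contributes
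\eqref{e:aux}, counted as one step and followed by identity maps. After twisting the spaces by
automorphisms of $K$ all maps are linear, so the representation is a direct sum of thin
indecomposables, even in infinite dimension \cite{RT}. All our operations commute with direct sums,
so we may work in a summand which has $K$ at place $0$.

Each interval there is $[0,K]$, which we call open, or is $[0,0]$ or $[K,K]$. The interval $J_k$ of a
half is open exactly when the summand extends $k$ steps in that direction; otherwise it stays the
same for all larger $k$. Also $I*J$ is $J$ if $I$ is open, and $I$ if not. Thus $I_n(i)$ is the first
non-open term of $J_1(D),J_1(B),\dots,J_n(D),J_n(B)$, or is open if there is none. Part (i) holds in
each of the three cases. For (ii) we may assume that $I_n(i)$ is open. Then the summand extends at
least $n$ steps from $i^l$ in the direction of $i$, so $I_n(i^l)=J_n(D')$. (If the summand vanishes at
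$i^l$, this equality is trivial.) Now apply $l$.

(iii) By (i), the traces on $I_n(i)$ of $B_n^-$ and $D_n^-$ are $\psi_n(i)$, and those of $B_n^+$ and
$D_n^+$ are $\phi_n(i)$. So, for the standard orientation, the $I_{n+1}(j)$ with $j\sim_ni$ subdivide
$I_n(i)$ in the stated order.

We prove independence of the orientation by induction. The interval $I_{n+1}(i)$ is determined by
$I_n(i)*J_{n+1}(D)$ and $I_n(i)*J_{n+1}(B)$. By (ii), it suffices to show that $sY$ and $s^{-1}Y$ have
the same trace on $I_n(i)=[\psi,\phi]$ when $Y$ is an end of $I_n(i^{s^*})$. By induction $Y$ lies in
the same chain as $\psi$ and $\phi$, so $Y\subseteq\psi$ or $Y\supseteq\phi$. In the first case both traces
equal that of $Y+sY=A_sY=Y+s^{-1}Y$. In the second both equal that of $Y\cap sY=Y\cap s^{-1}Y$, which
is the largest $A_s$-submodule of $Y$.
\end{proof}

Each non-zero $m\in e_vM$ therefore has a \emph{leading point}, the unique $i$ with
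$m\in\phi_n(i)\setminus\psi_n(i)$ for all $n$. The closure of the set of leading points is
\[
\supp M=\{i:\psi_n(i)\ne\phi_n(i)\text{ for all }n\}.
\]
Call a homomorphism \emph{strict} if it is injective on every $\phi_n(i)/\psi_n(i)$, or equivalently if
it is injective and preserves leading points. Pure monomorphisms are strict.

\begin{lem}
\label{l:adm}
If $M$ is a $\Lambda$-module, then every point of $\supp M$ lies in an admissible word. If $C$ is
admissible, then $\hM(C,V)$ is a $\Lambda$-module.
\end{lem}

\begin{proof}
Suppose that $r\in\rho$ is spelt within $n$ letters of $i$, and orient the special letters there in the
direction of $r$. If $\psi_n(i)\ne\phi_n(i)$, some thin summand in the last proof extends $n$ steps in
both directions, so $rM\ne0$. For the converse, a special loop occurs in $r\in\rho$ only in a subpath
$xsy$ with $x,y$ ordinary and $xy=0$ in $\widetilde\Lambda$. The components $V_i\to V_i$ of $s$
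contribute nothing to $xsy$. So $r$ can act non-trivially on $\hM(C,V)$ only if $C$ spells it.
\end{proof}

\begin{lem}
\label{l:compat}
Let $(B,D)$ be an oriented point at $v$, and let $Y$ be the sum or the intersection of one of
$B_k^\pm$ and one of $D_l^\pm$, where $k,l\le n$. For each point $j$ at $v$, either
$\phi_n(j)\subseteq\psi_n(j)+Y$ in all modules, or $\phi_n(j)\cap Y\subseteq\psi_n(j)$ in all modules.
Moreover $\theta^{-1}Y(M)=Y(N)$ for every strict $\theta:N\to M$.
\end{lem}

\begin{proof}
Orient $j=(B',D')$ like $(B,D)$ on the common initial parts. By nesting and \eqref{e:order}, each of
$B_k^\pm$ either contains $(B')_n^+$ or lies in $(B')_n^-$, and similarly for $D$. So $Y$ contains
$(B')_n^+\cap(D')_n^+$ or lies in $(B')_n^-+(D')_n^-$, and Lemma~\ref{l:filt}(i) applies.

Suppose that $m\in\theta^{-1}Y(M)\setminus Y(N)$, and choose $m$ in $\phi_n(j)\setminus\psi_n(j)$ with the
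class of $j$ minimal. Since $\theta(m)\notin\psi_n(j)$, the first alternative holds for $j$. So we can
move $m$ into $\psi_n(j)$ by subtracting an element of $Y(N)$, a contradiction.
\end{proof}

\begin{lem}
\label{l:eval}
Let $N$ be $M^*(C,V)$, or $M(C,V)$ completed along any set of tails. For a set $S$ of points let $N[S]$
consist of the elements whose coordinates vanish outside $S$. Then in $N$,
\[
\psi_n(i)=N[\{j:j<_ni\}],\qquad\phi_n(i)=N[\{j:j\le_ni\}].
\]
\end{lem}

\begin{proof}
We use induction on $n$ and the standard orientation. Let $D$ be either half of $i$, on the side $h$.
Let $S^-$ and $S^+$ be the sets of points whose half on $h$ is $<_{n+1}D$ and $\le_{n+1}D$ respectively.
It suffices to show that $D_{n+1}^\pm$ and $N[S^\pm]$ have the same trace on $I_n(i)$. If $D=\circ$ they
are equal.

Let $D$ begin with a letter $l$. By Lemma~\ref{l:filt}(ii) and induction, we may replace $D_{n+1}^\pm$ by
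$lN[S]$, where $S$ is $\{j\le_ni^l\}$ for the upper sign and $\{j<_ni^l\}$ for the lower. Let $lS$ be
the set of points $j$ whose half on $h$ either begins with a symbol smaller than $l$, or begins with
$l$ and has $j^l\in S$. Suppose that $j\sim_ni$ and that its half on $h$ begins with $l$. Then the halves
of $j^l$ and $i^l$ beginning with $l^{-1}$ agree for $n$ symbols. So comparing $j^l$ with $i^l$ at level
$n$ amounts to comparing the halves of $j$ and $i$ on $h$ at level $n+1$. Thus $lS$ agrees with $S^\pm$
on the $\sim_n$-class of $i$, and it remains to compare the traces of $lN[S]$ and $N[lS]$.

For ordinary $l$ these subspaces are equal. For $l=s$, decompose into the blocks given by the special
loops and edges of $C$. The two subspaces agree on a block unless it is $V_j\oplus V_k$ with $j\in S$ and
$k\notin S$. In that case they are $sV_j$ and $V_k$, and both are complements to $V_j$, as $\gamma\ne0$.
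Since $j<_nk$, the restriction of $I_n(i)$ to the block is $[0,V_j]$ or $[V_j,V_j\oplus V_k]$, or has
equal ends. In each case all complements to $V_j$ have the same trace.
\end{proof}

\subsection*{Refined functors}
Define an additive functor to $R_C$-modules by $F_C(M)=F(Z(M))$. Orient a point $i=(B,D)$ of $C$ by
the unfolded walk. Then $Z_i^\sharp\subseteq B_n^+\cap D_n^+\subseteq\phi_n(i)$ for all $n$, and the
kernel of $Z_i\to\colim Z(M)$ is $\bigcup_n(B_n^-+D_n^-)$. So Lemma~\ref{l:filt}(i) gives
\begin{equation}
\label{e:F}
F_C(M)_i=Z_i^\sharp\Big/\Bigl(Z_i^\sharp\cap\bigcup_n\psi_n(i)\Bigr).
\end{equation}
If $\theta$ is a homomorphism to $M$ from a module containing $M(C,V)$, then Lemma~\ref{l:hom} gives a
map $\theta_C:V\to F_C(M)$. It sends $u\in V_i$ to the class of $\theta(u)$.

\begin{lem}
\label{l:F}
\begin{itemize}
\item[(i)] Every $R_C$-linear map $V\to F_C(M)$ is $\theta_C$ for some $\theta:M(C,V)\to M$. If $M$ is
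pure-injective, then so is $F_C(M)$.
\item[(ii)] Let $N$ be $\bigoplus_CM(C,V_C)$ or $\bigoplus_CM^+(C,V_C)$. Then the natural maps
$V_C\to F_C(N)$ are bijective, and $\theta:N\to M$ is strict if every $\theta_C$ is injective.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Proposition~\ref{p:split}, the map $\lim Z(M)\to F_C(M)$ has a section. Also
$\lim Z(M)=\Hom(M(C,R_C),M)$, and homomorphisms from a bimodule to a pure-injective module form a
pure-injective module.

(ii) The points at which a non-zero $m\in e_vN$ has non-zero coordinates lie in the union of a finite
set and finitely many decreasing sequences. So there is a greatest one, $i$, and the others, if any,
also have a greatest element. By Lemma~\ref{l:eval}, $m$ has leading point $i$, and
$m-m_i\in\psi_n(i)$ for large $n$. Both assertions now follow from \eqref{e:F}.
\end{proof}

Call a set of points \emph{artinian} if no infinite strictly descending sequence can be formed from
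the halves of its members. Its closure is then artinian too: given $D_1>D_2>\dots$ from the closure,
approximate each $D_{2k}$ strictly between $D_{2k-1}$ and $D_{2k+1}$.

\begin{pro}
\label{p:artinian}
Let $M$ be any module with $\supp M$ artinian, and let $\theta:\bigoplus_CM(C,V_C)\to M$ have all
$\theta_C$ bijective. Then $\theta$ is an isomorphism. In particular
$M\cong\bigoplus_CM(C,F_C(M))$.
\end{pro}

\begin{proof}
We first show that $D_n^+$ stabilizes for every oriented half-word $D$. If $D_n^+\ne D_{n+1}^+$, then
$J_{n+1}(D')$ has distinct ends for some $D'>D$ which agrees with $D$ in exactly $n$ symbols. The
standard intervals $J_{n+1}(B)$ on the opposite side subdivide $[0,e_vM]$. So by
Lemma~\ref{l:filt}(i), $\psi_{n+1}\ne\phi_{n+1}$ at some point with half $D'$. Hence a point of $\supp M$
has a half which exceeds $D$ and agrees with it in exactly $n$ symbols. Infinitely many such $n$
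would give a strictly descending sequence.

The stable values satisfy $(lD')^+_\infty=l(D')^+_\infty$, so their elements can be continued along the
whole half-word. Thus, for each point $i=(B,D)$, we have $Z_i^\sharp=B_n^+\cap D_n^+$ and
$\phi_n(i)=\psi_n(i)+Z_i^\sharp$ for large $n$.

The map $\theta$ is injective by Lemma~\ref{l:F}(ii). The points of $\supp M$ at $v$ are well ordered,
since any sequence of them has a subsequence in which both halves are non-decreasing. If $\theta$ is
not onto, choose $m\in e_vM$ outside its image with least leading point $i$. By the last paragraph
and \eqref{e:F}, there is an element $u$ with $m-\theta(u)\in\psi_k(i)$ for some $k$. This contradicts
the choice of $i$. The last assertion follows from Lemma~\ref{l:F}(i).
\end{proof}

\section{Pure-injective modules}
\label{s:pure}

\subsection*{Truncation}
Let $L=\bigoplus_ve_vL$ be a finite-dimensional subspace of a module. A \emph{partial homomorphism}
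from $L$ to a module is a linear map $f$ which commutes with the $e_v$ and satisfies $f(am)=af(m)$
whenever $a$ is an arrow and $m,am\in L$. By adding unknowns, any finite system of linear equations
can be rewritten using only scalars, the $e_v$, and equations $m'=am$. So any solution lies in some
$L$ on which every partial homomorphism preserves the system.

Let $L\subseteq\hM(C,V)$, let $j_0,j_1,\dots$ be a tail, and let $\xi_n:L\to V_{j_n}$ be the coordinate
maps. Orient $D^{(n)}=l_1l_2\dots$ according to $\overline Z$, remembering that
$s-\beta=-\gamma s^{-1}$. All its special letters then have the same exponent, independently of $n$.
Regard each letter as a relation, \emph{restricted to $L\times L$}, and put
\[
L_n^-=\bigcup_kl_1\cdots l_k0,\qquad L_n^+=\bigcap_kl_1\cdots l_kL.
\]
Both chains stabilize. By Lemma~\ref{l:hom} the $\xi_n$ commute with the maps in $\overline Z$, so
$\xi_n(L_n^-)=0$.

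\begin{lem}
\label{l:trunc}
If $\xi_n(L_n^+)=0$, then the inclusion of $L$ can be changed, in its coordinates at the $j_r$ with
$r>n$ only, to a partial homomorphism whose coordinates at $j_r$ vanish for $r\gg0$. The condition
$\xi_n(L_n^+)=0$ holds for all large $n$, unless the tail is contracting.
\end{lem}

\begin{proof}
Suppose that a linear map $\eta_r$ from $L$ to $V_{j_r}$ kills $lU$, where $l$ is the next letter and $U$
is a subspace of $L$ at the next vertex. Commutation with the arrow between $j_r$ and $j_{r+1}$
prescribes a map $\eta_{r+1}$ on $l^{-1}L$. This map is well defined and vanishes on $U\cap l^{-1}L$, so
it extends to a map killing $U$. Start with $\eta_n=\xi_n$, which kills some $l_1\cdots l_kL$. We reach
$\eta_{n+k}=0$, and continue with zeros. The calculation in Lemma~\ref{l:hom} shows that the result is a
partial homomorphism; note that $m,sm\in L$ implies $s^2m\in L$.

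If the tail is not eventually periodic, then the $D^{(n)}$ are distinct. The implication
\eqref{e:order} remains valid for the restricted relations, since it only uses $yL\subseteq x^{-1}0$.
So the intervals $[L_n^-,L_n^+]$ belonging to any one side lie one above another. As $L$ is finite
dimensional, $L_n^-=L_n^+$ for almost all $n$.

Suppose that the tail is expanding and $D^{(n)}$ is periodic. Let $E$ be the restricted relation given
by one period, so that $EL_n^\pm=L_n^\pm$. Put $U_k=L_n^+\cap E^{-k}L$. Then $E^k$ induces a semilinear
surjection $U_k/(U_k\cap L_n^-)\to L_n^+/L_n^-$, and comparing dimensions gives $L_n^+=L_n^-+U_k$. Let
$j$ be the limit of $j_n,j_{n+p},\dots$. Its halves are $EE\cdots$ and $E^{-1}E^{-1}\cdots$, so
$U_k\subseteq\phi_k(j)$ by Lemma~\ref{l:filt}(i). Since the tail is expanding, $j<_kj_n$ for large $k$.
Then $\xi_n(U_k)=0$ by Lemma~\ref{l:eval}.
\end{proof}

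\begin{lem}
\label{l:purehat}
The submodule $M^+(C,V)$ is pure in $\hM(C,V)$. It is a direct summand if every tail of $C$ is
eventually periodic.
\end{lem}

\begin{proof}
We treat one non-expanding tail at a time. Let $N'\subseteq N''$ be completions of $M(C,V)$ which
differ only in that $N''$ is completed along this tail.

Suppose that the tail is not eventually periodic. Then infinitely many of its ordinary arrows point
inwards, for otherwise each letter would eventually be determined by its predecessor. Take a
finite-dimensional $L\subseteq N''$. Start the tail so far out that the elements of $L\cap N'$ vanish
on it, and so that an ordinary arrow points inwards from $j_0$. Projection onto the tail is then a
homomorphism to $\hM(C',V)$, where $C'$ is obtained by replacing the inward half of $j_0$ by a stop,
keeping the directions of the edges. Apply Lemma~\ref{l:trunc} to the image of $L$, and leave the
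coordinates off the tail unchanged. As the coordinate at $j_0$ is also unchanged, we get a partial
homomorphism $L\to N'$. It is the identity on $L\cap N'$. Thus any finite system with constants in
$N'$ which is solvable in $N''$ is solvable in $N'$.

Suppose that the tail is contracting. If it is the only tail, then $C$ is artinian, and hence so is
$\supp\hM(C,V)$. The map $V\to F_C(\hM(C,V))$ is injective by Lemma~\ref{l:eval}, and $R_C$ is semisimple.
By Lemma~\ref{l:F}(i) we can therefore add further summands to the inclusion of $M(C,V)$ to get a map
as in Proposition~\ref{p:artinian}. So $M(C,V)$ is a direct summand.

If there is a second tail, index all of $C$ as $(j_n)_{n\in\Z}$. As these points are distinct, there is a
least $n$ with $D^{(n)}=D^{(n+p)}$. The half-words $B^{(n)}<B^{(n+p)}$ then differ in their first symbols.
The second begins with a letter, so it begins with $x^{-1}$, and the first begins with $y$. Thus the
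points $j_r$ with $r\ge n$ support a submodule $\hM(C',V)$ of $N''$, with $C'$ formed as above. The only
tail of $C'$ is contracting, since $\circ<x^{-1}$. A complement to $M(C',V)$ in this submodule is a
complement to $N'$ in $N''$.
\end{proof}

\begin{lem}
\label{l:complete}
If $M$ is pure-injective, then every $R_C$-linear map $V\to F_C(M)$ is $\theta^+_C$ for some
$\theta^+:M^+(C,V)\to M$.
\end{lem}

\begin{proof}
The map is $\theta_C$ for some $\theta:M(C,V)\to M$, and we may assume that $C$ has an expanding tail. The
expanding tails have finitely many limit points, none of them in $C$. So for some $k$, the
$\sim_k$-class of the base point $o$ contains only finitely many points of these tails. By \eqref{e:F}
it suffices to find a homomorphism $\theta^+$ with
\[
\theta^+(u)-\theta(u)\in\psi_k(o)\qquad(u\in V_o).
\]
This is a system of pp-conditions on the values of $\theta^+$. As $M$ is algebraically compact, we need
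only solve finite subsystems.

Given one, choose a finite-dimensional $L\subseteq M^+(C,V)$ large enough that partial homomorphisms
on $L$ preserve the linear relations involved, and also the conditions $u\in\phi_k(o)$ for the
$u\in V_o$ involved. Truncate far out on each expanding tail, using Lemma~\ref{l:trunc}. This gives a
partial homomorphism $f:L\to M(C,V)$ which changes no coordinate in the class of $o$. Then $f(u)-u$
lies in $\phi_k(o)$ and vanishes on that class, so it lies in $\psi_k(o)$ by Lemma~\ref{l:eval}. Hence
$\theta f$ solves the subsystem.
\end{proof}

\subsection*{Pure embeddings}

\begin{lem}
\label{l:extend}
If $C$ is not periodic and $\theta:N\to M$ is strict, then every homomorphism $N\to\hM(C,V)$ factors
through $\theta$. In particular $\hM(C,V)$ is pure-injective.
\end{lem}

\begin{proof}
As $R_C$ is semisimple, by Lemma~\ref{l:hom} it suffices to show that
$\colim\overline Z(N)\to\colim\overline Z(M)$ is injective. Every element of the colimit is represented
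by a sum $z_a+\dots+z_b$, with $z_n$ at place $n$ of the unfolded walk and no term at an auxiliary
vertex. Take a non-zero element of the kernel, with $b-a$ minimal. Let $B$ and $D$ be the oriented
half-words to the left and right of place $a$.

If $a=b$, then $\theta(z_a)\in B_n^-+D_n^-$ for some $n$. By Lemma~\ref{l:compat} the same holds for $z_a$,
so its class is zero, a contradiction. If $a<b$, write $\sum\theta(z_n)$ as a sum of the relations in
Lemma~\ref{l:unfold}. The components at places $\le a$ show that $\theta(z_a)\in B_n^-+D_1^+$ for some $n$.
Again the same holds for $z_a$. So $z_a$ has the same class as an element at place $a+1$, contradicting
minimality.
\end{proof}

If $C$ is periodic and $V$ is pure-injective, then $M(C,V)$ is pure-injective as well. Indeed $M(C,-)$
commutes with sums and products, and a module $X$ is pure-injective if and only if each summation map
$X^{(I)}\to X$ extends to $X^I$.

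\begin{pro}
\label{p:pure}
Let $\theta:N=\bigoplus_CM^+(C,V_C)\to M$ be a homomorphism, with each $V_C$ pure-injective and each
$\theta_C$ a split monomorphism. Then $\theta$ is a pure monomorphism.
\end{pro}

\begin{proof}
Purity passes to directed unions, so we may assume that only finitely many $V_C$ are non-zero. Write
$N=N_1\oplus N_2$, separating the periodic from the non-periodic words. Let
$\iota:N_2\to\widehat N_2$ be the inclusion in the corresponding sum of modules $\hM(C,V_C)$. It is pure
by Lemma~\ref{l:purehat}. Since $\theta$ is strict, Lemma~\ref{l:extend} gives $f_2:M\to\widehat N_2$ with
$f_2\theta=(0\ \ \iota)$.

For periodic $C$, the composite $V_C\to F_C(M)\to\colim Z(M)$ is pure by Proposition~\ref{p:split}, so it
has a retraction. By Lemma~\ref{l:hom} these retractions give a map $f_1:M\to\bigoplus M^*(C,V_C)$, the
sum being over periodic $C$. Consider $g=f_1\theta|_{N_1}$ as a matrix indexed by the finitely many points
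involved. Its diagonal entries are identities, and it is triangular by Lemma~\ref{l:eval}. So $g$ is an
isomorphism, and
\[
\begin{pmatrix}f_1\\f_2\end{pmatrix}\theta=\begin{pmatrix}g&*\\0&\iota\end{pmatrix}
\]
is a pure monomorphism. Hence so is $\theta$.
\end{proof}

\subsection*{Width}
(\cite[\S7]{Z}) An interval in the lattice of pp-definable subgroups of $M$ has width $\ge0$ if its ends
are distinct. It has width $\ge\alpha+1$ if it contains $Y_1,Y_2$ such that $[Y_1,Y_1+Y_2]$ and
$[Y_2,Y_1+Y_2]$ both have width $\ge\alpha$. At limit ordinals one requires all smaller bounds. We say that
$M$ \emph{has width} if some ordinal is not a lower bound for the width of $[0,M]$. This property passes
to direct summands.

\begin{lem}
\label{l:wide}
Let $M\ne0$ be pure-injective, with $F_C(M)=0$ for all $C$. Then $M$ does not have width, and $\supp M$
is uncountable.
\end{lem}

\begin{proof}
Suppose that $m\in\phi_k(i)\setminus\psi_k(i)$. Let $j=(B,D)$ be the leading point of $m$, oriented by the
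unfolded walk of its word, and put $S_n=B_n^+\cap D_n^+$. If $m\in\psi_k(i)+S_n$ for all $n$, then algebraic
compactness gives $m\in\psi_k(i)+Z_j^\sharp$. Then $Z_j^\sharp$ has an element with leading point $j$, contrary
to \eqref{e:F} and the hypothesis. So there is $n>k$ such that $m\notin Y_2=\psi_k(i)+S_n$. With
$Y_1=\psi_n(j)$ we have $Y_1+Y_2=\phi_n(j)$.

The interval $[\psi_k(i),\phi_n(j)]$ is subdivided by intervals $I_n(j')$. Since $Y_2\ne\phi_n(j)$, one of them
satisfies $\phi_n(j')\not\subseteq\psi_n(j')+S_n$. Its ends are distinct, $j'\not\sim_nj$, and
$\phi_n(j')\cap S_n\subseteq\psi_n(j')$ by Lemma~\ref{l:compat}. By modularity, adding $Y_2$ maps $I_n(j')$
isomorphically onto a subinterval of $[Y_2,Y_1+Y_2]$. On the other hand $[Y_1,Y_1+Y_2]=I_n(j)$.

Transfinite induction now shows that every $I_k(i)$ with distinct ends has width $\ge\alpha$ for all
$\alpha$. We have also shown that every class meeting $\supp M$ contains two disjoint classes meeting
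$\supp M$. As $\supp M$ is closed, it is uncountable.
\end{proof}

By Lemma~\ref{l:adm} and \eqref{e:F}, a $\Lambda$-module has $F_C(M)=0$ unless $C$ is admissible, and
admissible words give $\Lambda$-modules. So we can now return to $\Lambda$. We use the standard facts that
$N$ is an elementary submodule of $H(N)$, and that a homomorphism from $H(N)$ is injective if its
restriction to $N$ is a pure monomorphism \cite[\S4.3]{P}.

\begin{proof}[Proof of Theorem \ref{t:main}]
First let $N=\bigoplus_CM^+(C,V_C)$, with the $V_C$ any pure-injective modules, and let $P=H(N)$. We claim
that
\begin{equation}
\label{e:hull}
V_C\to F_C(P)\text{ is an isomorphism for every }C.
\end{equation}
It is injective, because $N\to P$ is strict. It is split, because either $R_C$ is semisimple, or
$M(C,V_C)$ is pure-injective and so a direct summand of $P$. Write $F_C(P)=V_C\oplus W$. Then $W$ is
pure-injective, and Lemma~\ref{l:complete} gives a map $N'=M^+(C,W)\to P$ inducing the inclusion of $W$.
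By Proposition~\ref{p:pure}, $N\oplus N'\to P$ is a pure monomorphism. Hence so is $N\to P/N'$, which
forces $N'=0$. This proves the claim.

Now let $M$ be pure-injective and put $V_C=F_C(M)$. These modules are pure-injective by
Lemma~\ref{l:F}(i). By Lemma~\ref{l:complete} there is $\theta:N\to M$ with every $\theta_C$ the identity, and it
is a pure monomorphism by Proposition~\ref{p:pure}. So $M=H(N)\oplus M'$, and $F_C(M')=0$ for all $C$ since
$\theta_C$ is onto. Together with \eqref{e:hull}, this shows that a pure-injective module is diffuse if and
only if all $F_C$ vanish on it. In any decomposition as in (i) we therefore have $V_C\cong F_C(M)$, and
every family occurs. This proves (i), and (iii) follows from Lemma~\ref{l:wide}.

For (ii), let $V$ be indecomposable and $H(M^+(C,V))=P_1\oplus P_2$. By \eqref{e:hull} we may assume that
$F_C(P_2)=0$. The projection $M^+(C,V)\to P_1$ is then a pure monomorphism by Proposition~\ref{p:pure}, so
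$P_2=0$. The converse holds by additivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sigma}]
Let $M$ be $\Sigma$-pure-injective, so that it has the descending chain condition on pp-definable
subgroups. If $D$ is a half of a point of $\supp M$, with the standard orientation, then $D_n^-\ne D_n^+$
for all $n$ by Lemma~\ref{l:filt}(i). By \eqref{e:order}, a strictly descending sequence of such half-words
would give a strictly descending chain of subgroups $D_n^+$, with $n$ chosen large for each $D$. So
$\supp M$ is artinian, and $M\cong\bigoplus_CM(C,V_C)$ by Proposition~\ref{p:artinian}. The words with
$V_C\ne0$ lie in $\supp M$. By Lemma~\ref{l:F}, $V_C^{(I)}\cong F_C(M^{(I)})$ is pure-injective for every set $I$.

Conversely, let $N=\bigoplus_CM(C,V_C)$ satisfy the stated conditions. The words involved have no
expanding tails, so \eqref{e:hull} applies. By Lemma~\ref{l:eval}, $\supp H(N)=\supp N$ is the closure of an
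artinian set. Thus $N=H(N)$ by Proposition~\ref{p:artinian}. The same argument applies to every
$N^{(I)}$, so $N$ is $\Sigma$-pure-injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:domestic}]
A path which can be spelt by a word is determined by its first arrow and its length. So admissibility
amounts to avoiding finitely many paths. The infinite admissible sequences of letters are therefore
the infinite paths in a finite directed graph, whose vertices are the admissible sequences of some
fixed length. By hypothesis this graph has only finitely many primitive cycles, so each strongly
connected component is a vertex or a single cycle. Thus every tail of an admissible word is eventually
periodic, and the admissible words have only countably many points in all.

By Lemmas \ref{l:adm} and \ref{l:wide}, every diffuse $\Lambda$-module is zero. For $V$ pure-injective,
$M^+(C,V)$ is pure-injective, by Lemma~\ref{l:purehat}, Lemma~\ref{l:extend} and the remark following it.
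Now apply Theorem~\ref{t:main}.
\end{proof}

Finally, let $\Lambda$ be a string algebra over a countable field, and suppose that $M$ does not have
width. By Ziegler's theorem for countable rings \cite[\S7]{Z}, some pure-injective module elementarily
equivalent to $M$ has a non-zero direct summand with no indecomposable direct summand. Every non-zero
pure-injective module for $K$ or $K[T,T^{-1}]$ has an indecomposable direct summand. So by
Theorem~\ref{t:main}(ii), the summand given by Ziegler's theorem is diffuse. In this sense the hypothesis in
Theorem~\ref{t:main}(iii) cannot be weakened.

\end{document}
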